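\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Shift equivalence and elementary stabilizers]{Shift equivalence over rings and the range of the elementary stabilizer}
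\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a ring $R$, the strong shift equivalence (SSE) classes inside the shift equivalence (SE) class of a matrix $A$ are indexed by a quotient $NK_1(R)/E(A,R)$. The elementary stabilizer problem of Boyle and Schmieding asks for a description of $E(A,R)$, and in particular for a criterion for its vanishing.

We construct a finitely presented ring $R$, with $NK_1(R)$ free abelian of infinite rank, whose elementary stabilizers are precisely the recursively enumerable subgroups of $NK_1(R)$. It follows that there is no algorithmic vanishing criterion, that an SE class can split into any prescribed finite number of SSE classes, and that SSE can be undecidable within a single SE class.
\end{abstract}

\maketitle

\section{Introduction}

Many classification problems in symbolic dynamics translate into problems about factoring matrices. The first such translation is due to Williams \cite{Wil73}, who showed that conjugacy of subshifts of finite type amounts to strong shift equivalence of matrices over $\bN$. Systems with more structure, such as group extensions and Markov chains, lead to the same relation over other coefficients. It is therefore useful to set positivity aside and understand the relation over an arbitrary ring.

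\begin{Def}[\cite{Wil73}]
Let $A$ and $B$ be square matrices over a ring $R$. They are called
\begin{enumerate}
\item \emph{shift equivalent} (SE) if for some $m\geq 1$ and some matrices $X,Y$ over $R$,
$$
AX=XB,\quad YA=BY,\quad XY=A^m,\quad YX=B^m;
$$
\item \emph{strong shift equivalent} (SSE) if one can pass from $A$ to $B$ by finitely many steps, each replacing a product $XY$ by $YX$.
\end{enumerate}
\end{Def}

SSE always implies SE. Over $\bN$ the converse fails even for primitive matrices \cite{KR99}, but it holds over $\bZ$ (see \cite{Eff81}) and over every Dedekind domain \cite{BH93}. For a general ring, Boyle and Schmieding \cite{BS19} proved that the SSE classes contained in the SE class of $A$ are in bijection with
\begin{equation}\label{eq:quotient}
NK_1(R)/E(A,R),
\end{equation}
where $E(A,R)$ is a subgroup called the \emph{elementary stabilizer} of $A$ (see Definition \ref{d:stab}). All of the dependence on $A$ is carried by this subgroup. Their \emph{elementary stabilizer problem} \cite{BS19,BS24} is to find a satisfactory description of $E(A,R)$, and in particular to determine when it is trivial.

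We recall what is known from \cite{BS19}, which is the closest earlier work. If $A$ is nilpotent or invertible, then $E(A,R)=0$. Since a nonzero group $NK_1(R)$ is never finitely generated \cite{Far77}, the SE class of such a matrix contains infinitely many SSE classes as soon as $NK_1(R)\neq 0$. If $R$ is commutative, then the union of all elementary stabilizers is $NSK_1(R)$, so they need not vanish. These results do not say which subgroups occur for an individual matrix. To our knowledge, it was not known whether the quotient \eqref{eq:quotient} can be finite, or even trivial, when $NK_1(R)\neq 0$.

Our main theorem determines all elementary stabilizers over two rings, and shows that they are as varied as they could be (see Theorem \ref{t:main}). Here $t\bZ[t]$ is the additive group of integer polynomials without constant term.

\begin{Thm}\label{t:intro}
There are rings $R_{\infty}$ and $R$, with $R$ finitely presented, and isomorphisms $NK_1(R_\infty)\cong t\bZ[t]\cong NK_1(R)$ under which the following hold.
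\begin{enumerate}
\item Every subgroup of $t\bZ[t]$ is an elementary stabilizer over $R_\infty$.
\item A subgroup of $t\bZ[t]$ is an elementary stabilizer over $R$ if and only if it is recursively enumerable.
\end{enumerate}
In both cases $1\times 1$ matrices suffice, and in the second case the matrix can be computed from a program enumerating generators of the subgroup.
\end{Thm}

Item (2) is of the same kind as Higman's description of the finitely generated subgroups of finitely presented groups \cite{Hig61}. It has the following consequences (see Corollary \ref{c:main}).

\begin{Thm}\label{t:intro2}
Over the finitely presented ring $R$ of Theorem \ref{t:intro}:
\begin{enumerate}
\item No algorithm decides, given $a\in R$, whether $E(a,R)=0$.
\item For every integer $m\geq 1$, some SE class consists of exactly $m$ SSE classes.
\item There is $a\in R$ for which no algorithm decides whether a given matrix, known to be SE to $a$, is SSE to $a$.
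\end{enumerate}
\end{Thm}

The elementary stabilizer problem is open-ended, so we state in what sense these results answer it. For arbitrary rings the answer is negative: there is no general restriction on the subgroup $E(A,R)$, and there is no effective test for its vanishing, even over one fixed finitely presented ring. Our rings are noncommutative, and we make no claim about the problem for commutative rings or for group rings.

The proof uses Fredholm index theory. Our rings are algebraic analogues of the Calkin algebra, in the sense of Wagoner \cite{Wag72}, with coefficients in the cusp $S=\bZ[x^2,x^3]$. The index identifies their $NK_1$ with $NK_0(S)$, and the stabilizer of a block diagonal element can be read off from the direct summands of the cokernels of its blocks. This is analogous to the way in which the essential spectrum of an operator determines which indices survive as invariants in the theory of Brown, Douglas and Fillmore \cite{BDF73}.

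The paper is organized as follows. Section \ref{s:prelim} collects the facts we need about stabilizers and K-theory. In Section \ref{s:cones} we introduce cones and bound the stabilizer of a block diagonal element from above and from below. In Section \ref{s:cusp} we find blocks over the cusp for which the two bounds agree. In Section \ref{s:fp} we construct finitely presented cones, and in Section \ref{s:final} we assemble the proofs of the theorems above.

\section{Preliminaries}\label{s:prelim}

In this section we define elementary stabilizers and fix our K-theoretic conventions. General references are \cite{Mil71,Wei13}. Rings are associative and unital, tensor products are over $\bZ$, and $0\in\bN$. A ring is \emph{finitely presented} if it is the quotient of a finitely generated free ring by a finitely generated ideal.

We write $\GL(R)$ and $\El(R)$ for the stable general linear and elementary groups, and we write $K_1(R)=\GL(R)/\El(R)$ additively. The group $NK_i(R)$ is the kernel of the map $K_i(R[t])\to K_i(R)$ induced by $t\mapsto 0$. Every element of $NK_1(R)$ has the form $[I-tN]$ with $N$ a nilpotent matrix over $R$.

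\begin{Def}[\cite{BS19}]\label{d:stab}
Let $A$ be a square matrix over $R$, and extend $I-tA$ by an infinite identity block. The \emph{elementary stabilizer} $E(A,R)$ consists of the classes $[U]\in K_1(R[t])$ of those $U\in\GL(R[t])$ for which
$$
U(I-tA)\in \El(R[t])\,(I-tA)\,\El(R[t]).
$$
\end{Def}

This is a subgroup, and setting $t=0$ shows that it lies in $NK_1(R)$.

\begin{Thm}[Boyle--Schmieding \cite{BS19}]\label{t:BS}
Let $A$ be a square matrix over a ring $R$. A matrix is SE to $A$ if and only if it is SSE to $A\oplus N$ for some nilpotent $N$. For nilpotent $N$ and $N'$, the matrices $A\oplus N$ and $A\oplus N'$ are SSE if and only if $[I-tN]-[I-tN']\in E(A,R)$.
\end{Thm}

We will use the following form of the definition.

\begin{Lemma}\label{l:intertwine}
The group $E(A,R)$ is the set of differences $[U]-[V]$, where $U,V\in\GL_n(R[t])$ satisfy $UT=TV$ for an $n\times n$ matrix of the form $T=(I-tA)\oplus I$.
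\end{Lemma}

\begin{proof}
If $UT=TV$, then $(U\oplus V^{-1})(T\oplus I)=(T\oplus I)(V\oplus V^{-1})$, and $V\oplus V^{-1}$ is elementary by Whitehead's lemma. Conversely, if $UT=E_1TE_2$ with $E_1,E_2$ elementary, then $(E_1^{-1}U)T=TE_2$ and $[U]=[E_1^{-1}U]-[E_2]$.
\end{proof}

For an ideal $\I$ in a ring $\A$ there is a natural exact sequence
\begin{equation}\label{eq:exact}
K_1(\A)\longrightarrow K_1(\A/\I)\xrightarrow{\ \ind\ }K_0(\I)\longrightarrow K_0(\A).
\end{equation}
The group $K_0(\I)$ depends only on the nonunital ring $\I$. It commutes with directed unions, and it is the usual group when $\I$ has a unit. In particular, if $\I$ is the ring of finitely supported matrices over a ring $\Lambda$, then $K_0(\I)=K_0(\Lambda)$. We choose the sign of the index so that
\begin{equation}\label{eq:index}
\ind[u]=[1-uu']\qquad\text{whenever } u'u=1 \text{ and } 1-uu'\in\I .
\end{equation}

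Finally, a $\Lambda$-module $Q$ with a finite resolution by finitely generated projective modules has a class $[Q]\in K_0(\Lambda)$, namely the alternating sum of the terms of the resolution. This class is additive on short exact sequences.

\section{Cones and block diagonal elements}\label{s:cones}

In this section we isolate the properties of the ring of infinite matrices that our argument uses. We then estimate elementary stabilizers over any ring with these properties.

Let $\Omega$ be the set of sequences $(n_0,n_1,\dots)$ in $\bN$ with finitely many nonzero terms. We write $(n,\omega)$ for the sequence obtained by placing $n$ in front of $\omega$, which identifies $\Omega$ with $\bN\times\Omega$. Let $\Gamma$ be the ring of integer $\Omega\times\Omega$ matrices with finitely many nonzero entries in each row and each column. It acts on the free abelian group with basis $(\delta_\omega)$, and transposition is an involution $*$ on it. Define $\alpha,s\in\Gamma$ and a unital $*$-endomorphism $\varphi$ of $\Gamma$ by
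$$
\alpha\delta_\omega=\delta_{(0,\omega)},\qquad s\delta_{(n,\omega)}=\delta_{(n+1,\omega)},\qquad
\varphi(a)\delta_{(n,\omega)}=\sum_{\omega'}a_{\omega'\omega}\delta_{(n,\omega')}.
$$
Thus $\varphi(a)$ is the direct sum of infinitely many copies of $a$, and for every $a$ we have
\begin{equation}\label{eq:cone}
\alpha^*\alpha=s^*s=\alpha\alpha^*+ss^*=1,\qquad \varphi(a)\alpha=\alpha a,\qquad \varphi(a)s=s\varphi(a).
\end{equation}

\begin{Def}
A \emph{cone} is a ring $C$ with involution, together with
\begin{enumerate}
\item elements $\alpha,s$ and a unital $*$-endomorphism $\varphi$ satisfying \eqref{eq:cone} for all $a\in C$;
\item a unital $*$-homomorphism $\pi:C\to\Gamma$ preserving $\alpha$, $s$ and $\varphi$;
\item an ideal $\I_C$ which $\pi$ maps bijectively onto the finitely supported matrices.
\end{enumerate}
For a commutative ring $S$ we put $\Sigma_CS=S\otimes(C/\I_C)$.
\end{Def}

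The ring $\Gamma$ is a cone. We do not require $\pi$ to be injective. The relations \eqref{eq:cone} imply that $\alpha^*s=s^*\alpha=0$, that $s^*$ commutes with $\varphi(a)$, and that $\alpha^*\varphi(a)=a\alpha^*$.

Fix a cone $C$ and a commutative ring $S$, and put $\Lambda=S[t]$. We extend $\varphi$ and $\pi$ linearly to $\Lambda\otimes C$. Then $\pi$ identifies $\Lambda\otimes\I_C$ with the finitely supported matrices over $\Lambda$. So $\Lambda\otimes\I_C$ embeds as an ideal of $\Lambda\otimes C$, and the quotient is $(\Sigma_CS)[t]$.

\begin{Lemma}\label{l:deloop}
The index is an isomorphism $K_1((\Sigma_CS)[t])\to K_0(\Lambda)$, and it maps $NK_1(\Sigma_CS)$ onto $NK_0(S)$.
\end{Lemma}

\begin{proof}
This is the swindle of \cite{Wag72}. By \eqref{eq:cone}, the row $(\alpha\ \ s)$ is an invertible $1\times2$ matrix and $\varphi(a)=\alpha a\alpha^*+s\varphi(a)s^*$. Hence $\varphi_*=\mathrm{id}+\varphi_*$ on $K_0(\Lambda\otimes C)$ and on $K_1(\Lambda\otimes C)$, so both groups vanish. The first claim follows from \eqref{eq:exact}. The same argument applies with $S$ in place of $\Lambda$, and naturality under $t\mapsto0$ gives the second claim.
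\end{proof}

\begin{Prop}\label{p:blocks}
Let $b\in S\otimes C$. Suppose that $\pi(b)$ is block diagonal for a partition of $\Omega$ into finite sets, with blocks $B_\lambda$. Put $T_\lambda=I-tB_\lambda$, let $a$ be the image of $\varphi(b)$ in $\Sigma_CS$, and let $E=\ind E(a,\Sigma_CS)\subseteq K_0(\Lambda)$.
\begin{enumerate}
\item If $\eps_0,\eps_1$ are idempotent matrices over $\Lambda$ with $\eps_0T_\lambda=T_\lambda\eps_1$ for some $\lambda$, then $[\eps_0]-[\eps_1]\in E$.
\item The group $E$ lies in the subgroup generated by the classes $[Q]$, where $Q$ is a direct summand of a finite direct sum of modules $\coker T_\lambda$, with repetitions allowed.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Regard $\eps_0$ and $\eps_1$ as elements of $\Lambda\otimes\I_C$ supported on the block $\lambda$. The element $\eps_0(1-tb)-(1-tb)\eps_1$ lies in this ideal and is killed by $\pi$, so it is zero. For an idempotent $\eps\in\Lambda\otimes\I_C$ define
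\begin{equation}\label{eq:unit}
U(\eps)=1-\varphi(\eps)+s\varphi(\eps),\qquad U'(\eps)=1-\varphi(\eps)+s^*\varphi(\eps).
\end{equation}
Then $U'(\eps)U(\eps)=1$ and $1-U(\eps)U'(\eps)=\alpha\alpha^*\varphi(\eps)=\alpha\eps\alpha^*$. By \eqref{eq:index}, the image of $U(\eps)$ in $(\Sigma_CS)[t]$ is a unit of index $[\eps]$. Since $s$ commutes with the range of $\varphi$, we have
$$
U(\eps_0)\,(1-t\varphi(b))=(1-t\varphi(b))\,U(\eps_1).
$$
Now Lemma \ref{l:intertwine} gives the claim.

(2) By Lemma \ref{l:intertwine}, it suffices to consider $\ind[U]-\ind[V]$ for invertible $n\times n$ matrices $U,V$ over $(\Sigma_CS)[t]$ which intertwine $(1-ta)\oplus I$. Let $\A$ be the ring of row- and column-finite matrices over $\Lambda$ indexed by $\Omega\times\{1,\dots,n\}$, and let $\I$ be its ideal of finitely supported matrices. By naturality, we may compute both indices after applying $\pi$. The matrix $T=\pi(1-t\varphi(b))\oplus I\in\A$ is block diagonal, and each of its blocks is some $T_\lambda$ or the $1\times1$ identity.

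Consider the ring
$$
\cP=\{(X,Y)\in\A\times\A \ | \ XT=TY\}
$$
and its ideal $\cP_0=\cP\cap(\I\times\I)$. Choose lifts $X,Y\in\A$ of the images of $U,V$. Then $XT-TY\in\I$, so $(XT-TY)p=0$ for the projection $p$ onto all but finitely many blocks. As $p$ commutes with $T$, the pair $(Xp,Yp)$ belongs to $\cP$. The same applies to $U^{-1}$ and $V^{-1}$. Thus $(U,V)$ determines a unit of $\cP/\cP_0$. Let $\xi\in K_0(\cP_0)$ be its index. By naturality, the two coordinate maps $\cP_0\to\I$ send $\xi$ to $\ind[U]$ and $\ind[V]$ respectively.

The ring $\cP_0$ is the directed union of the unital rings of pairs supported on a given finite set of blocks. Hence $\xi$ is an integer combination of classes of idempotent matrices over these rings. Such an idempotent is a pair of idempotent matrices $(\eps_0,\eps_1)$ over $\Lambda$ with $\eps_0T'=T'\eps_1$, where $T'$ is a finite direct sum of copies of blocks of $T$. The matrix $T'$ is injective because $T'\equiv I$ modulo $t$. We obtain an exact sequence
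\begin{equation}\label{eq:summand}
0\longrightarrow\im\eps_1\xrightarrow{\ T'\ }\im\eps_0\longrightarrow Q\longrightarrow0,
\end{equation}
in which $Q$ is the direct summand of $\coker T'$ cut out by $\eps_0$. So $[\eps_0]-[\eps_1]=[Q]$, and $\ind[U]-\ind[V]$ is an integer combination of such classes.
\end{proof}

\section{Blocks over the cusp}\label{s:cusp}

In this section we choose coefficients and blocks for which the two bounds of Proposition \ref{p:blocks} coincide. From now on
$$
S=\bZ[x^2,x^3],\qquad \Lambda=S[t],\qquad \widetilde\Lambda=\bZ[x,t].
$$
The first lemma is the standard computation for the cusp, which goes back to Schanuel. For $h\in\bZ[t]$ put $L_h=\{q\in\widetilde\Lambda \ | \ (1+xh)q\in\Lambda\}$.

\begin{Lemma}\label{l:cusp}
Each $L_h$ is a finitely generated projective $\Lambda$-module, and $h\mapsto[\Lambda]-[L_h]$ is an isomorphism from $t\bZ[t]$ onto $NK_0(S)$.
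\end{Lemma}

\begin{proof}
Put $\overline\Lambda=\widetilde\Lambda/(x^2)$. The ring $\Lambda$ is the pullback of the surjection $\widetilde\Lambda\to\overline\Lambda$ and the inclusion $\bZ[t]\to\overline\Lambda$. The module $L_h$ is obtained by patching free modules of rank one along the unit $1+xh$ of $\overline\Lambda$. By \cite[\S\S2--3]{Mil71}, it is finitely generated projective, and there is an exact sequence
$$
K_1(\widetilde\Lambda)\oplus K_1(\bZ[t])\to K_1(\overline\Lambda)\to K_0(\Lambda)\to K_0(\widetilde\Lambda)\oplus K_0(\bZ[t])
$$
whose middle map sends $1+xh$ to $[\Lambda]-[L_h]$, up to a fixed sign.

Polynomial rings over $\bZ$ have $K_0=\bZ$ and $K_1=\{\pm1\}$. Since $SK_1$ of a commutative ring is unchanged on factoring out a nilpotent ideal, $K_1(\overline\Lambda)$ is the unit group $\{\pm1\}\times(1+x\bZ[t])$. Thus $h\mapsto[\Lambda]-[L_h]$ identifies $\bZ[t]$ with the classes of rank zero in $K_0(\Lambda)$. The same computation identifies $\bZ$ with the classes of rank zero in $K_0(S)$, and $t\mapsto0$ corresponds to $h\mapsto h(0)$.
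\end{proof}

We henceforth identify $NK_0(S)$ with $t\bZ[t]$. For $0\neq h\in t\bZ[t]$ put $u=xh$ and
$$
g_h=1+u,\qquad g'_h=1-u-u^2,\qquad f_h=g_hg'_h=1-2u^2-u^3.
$$
The product $f_h$ lies in $\Lambda$, although its two factors do not. Let $M_h=\widetilde\Lambda/(g_h)$ and $M'_h=\widetilde\Lambda/(g'_h)$.

\begin{Lemma}\label{l:summands}
\begin{enumerate}
\item We have $\Lambda/(f_h)\cong M_h\oplus M'_h$, with $[M_h]=h$ and $[M'_h]=-h$.
\item If $Q$ is a direct summand of $\Lambda/(f_{h_1})\oplus\dots\oplus\Lambda/(f_{h_n})$, then $[Q]\in\bZ h_1+\dots+\bZ h_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $(1-f_h)^2\in x^4\widetilde\Lambda\subseteq x^2\Lambda$, so $x^2$ is invertible modulo $f_h$, both in $\Lambda$ and in $\widetilde\Lambda$. These two rings agree once $x^2$ is inverted, and therefore $\Lambda/(f_h)=\widetilde\Lambda/(f_h)$. Since $g'_h=1-ug_h$, the Chinese remainder theorem gives the decomposition. In particular $\Lambda\to M_h$ is onto. Its kernel is $g_hL_h\cong L_h$, so $[M_h]=h$. As $[\Lambda/(f_h)]=0$, we get $[M'_h]=-h$.

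(2) Solving for $x$ gives ring isomorphisms
$$
M_h\cong\bZ[t,h^{-1}],\qquad M'_h\cong\big(\bZ[y]/(y^2+y-1)\big)[t,h^{-1}].
$$
Each of these rings $O$ is a localization of a polynomial ring over a principal ideal domain. Such a polynomial ring is regular and has $K_0=\bZ$, and $K_0$ of a regular Noetherian ring surjects onto $K_0$ of any localization. Hence $O$ is a domain over which finitely generated projective modules are stably free.

Each $O$ is also the quotient of $\Lambda[x^{-2}]=\bZ[x^{\pm1},t]$ by a prime element. There are no nonzero module maps between the quotients by two non-associate prime elements. Group the summands $M_{h_i}$ and $M'_{h_i}$ according to the prime. The idempotent defining $Q$ preserves this grouping, so $Q$ is a direct sum of modules $Q_O$, with $Q_O$ finitely generated projective over $O$. Since $Q_O$ is stably free, $[Q_O]$ is an integer multiple of $[O]$ in $K_0(\Lambda)$. By (1), $[O]=\pm h_i$ for some $i$.
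\end{proof}

Next we lift the summand $M_h$ to a pair of idempotents. The elements $\theta=u^2-u^3-u^4$ and $c=u^2-u^3+u^5$ lie in $\Lambda$ and satisfy
$$
\theta=u^2g'_h,\qquad 1-\theta=(1-u+u^3)g_h,\qquad \theta(1-\theta)=cf_h.
$$
So the matrices
\begin{equation}\label{eq:idempotents}
\eps_0^h=\begin{bmatrix}\theta&f_h\\ c&1-\theta\end{bmatrix},\qquad
\eps_1^h=\begin{bmatrix}\theta&1\\ cf_h&1-\theta\end{bmatrix}
\end{equation}
have trace $1$ and determinant $0$, and are therefore idempotent. They satisfy $\eps_0^h\diag(f_h,1)=\diag(f_h,1)\eps_1^h$. The map induced by $\eps_0^h$ on $\Lambda/(f_h)$ is multiplication by $\theta$, which is the projection onto $M_h$. As in \eqref{eq:summand},
\begin{equation}\label{eq:class}
[\eps_0^h]-[\eps_1^h]=[M_h]=h.
\end{equation}

It remains to linearize $f_h$. For later use we want a band matrix rather than a companion matrix.

\begin{Lemma}\label{l:ladder}
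From $0\neq h\in t\bZ[t]$ one can compute a square matrix $B_h$ of size at least $2$ such that
\begin{enumerate}
\item its entries lie in $\bZ+\bZ x^2+\bZ x^3$, and its $(k,l)$ entry is zero when $|k-l|>2$;
\item $X(I-tB_h)Y=\diag(f_h,1,\dots,1)$ for some invertible $X,Y$ over $\Lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $1-f_h=2x^2h^2+x^3h^3=\sum_{k\geq2}c_kt^k$ and put $\ell=3\deg h$. Let $B_h$ be the adjacency matrix of the weighted graph on $\{0,\dots,2\ell+1\}$ which has an edge $1\to0$ of weight $1$ and, for $0\leq l<\ell$, the edges
$$
2l\xrightarrow{\,1\,}2l+2,\qquad 2l+3\xrightarrow{\,1\,}2l+1,\qquad
2l\xrightarrow{c_{2l+2}}2l+1,\qquad 2l+2\xrightarrow{c_{2l+3}}2l+1.
$$
Item (1) is clear. Deleting the vertex $0$ leaves an acyclic graph, so the corresponding principal submatrix of $I-tB_h$ is invertible over $\Lambda$. Its Schur complement is $1$ minus the generating polynomial of the first return paths to $0$. Such a path climbs the even vertices, crosses once, and descends the odd vertices. There is one of each length $k$ with $2\leq k\leq 2\ell+1$, and its weight is $c_k$. So the Schur complement is $f_h$, which proves (2).
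\end{proof}

We let $B_0$ be the $1\times1$ zero matrix. By Lemmas \ref{l:deloop} and \ref{l:cusp}, we may identify $NK_1(\Sigma_CS)$ with $t\bZ[t]$ for every cone $C$.

\begin{Cor}\label{c:exact}
Let $C$ be a cone and let $b\in S\otimes C$. Suppose that $\pi(b)$ is block diagonal with blocks $B_{h_\lambda}$, and let $a$ be the image of $\varphi(b)$ in $\Sigma_CS$. Then $E(a,\Sigma_CS)$ is the subgroup of $t\bZ[t]$ generated by the polynomials $h_\lambda$.
\end{Cor}

\begin{proof}
The cokernel of $I-tB_h$ is $\Lambda/(f_h)$ if $h\neq0$, and is zero if $h=0$. So Proposition \ref{p:blocks}(2) and Lemma \ref{l:summands}(2) show that the stabilizer lies in the stated subgroup. For the reverse inclusion let $h=h_\lambda\neq0$, and take $X,Y$ from Lemma \ref{l:ladder}. The idempotents $X^{-1}(\eps_0^h\oplus0)X$ and $Y(\eps_1^h\oplus0)Y^{-1}$ intertwine $I-tB_h$. By Proposition \ref{p:blocks}(1) and \eqref{eq:class}, the stabilizer contains $h$.
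\end{proof}

\section{Finitely presented cones}\label{s:fp}

Our aim in this section is to replace $\Gamma$ by a finitely presented cone that still contains some prescribed matrices. For a function $d:\bN^3\to\bZ$, let $D_d\in\Gamma$ be the diagonal matrix with entry $d(n_0,n_1,n_2)$ at $(n_0,n_1,n_2,\dots)$.

\begin{Prop}\label{p:fp}
Given finitely many computable functions $d:\bN^3\to\bZ$, there is a cone $C$ such that $C$ and $C/\I_C$ are finitely presented and $\pi(C)$ contains each $D_d$.
\end{Prop}

We keep the presentation finite by making $\varphi^2$ conjugate to $\varphi$. This device is familiar from Thompson's group $F$ and homotopy idempotents \cite{FH93}; compare also the finitely presented acyclic groups of \cite{BDH80}.

\begin{proof}
Write $s_k=\varphi^k(s)$ for the matrix which adds $1$ to coordinate $k$.

\smallskip
\emph{Step 1: structural generators.} Let $e\in\Gamma$ be the projection onto the basis vector of the zero sequence, and let $\tau\in\Gamma$ exchange the first two coordinates. Put
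$$
\gamma=\varphi(s)s^*+s\tau\alpha\alpha^*.
$$
On the first two coordinates, $\gamma$ sends $(m,n)$ to $(m-1,n+1)$ if $m>0$, and sends $(0,n)$ to $(n+1,0)$. The orbit of $(0,0)$ thus visits each pair $(m,n)$ exactly once, say at time $\langle m,n\rangle$. Define a permutation matrix by $\kappa\delta_{(m,n,\omega)}=\delta_{(\langle m,n\rangle,\omega)}$. Then $\varphi^2(a)=\kappa^*\varphi(a)\kappa$ for all $a\in\Gamma$.

\smallskip
\emph{Step 2: generators for the functions.} For each given $d$ choose a deterministic counter machine \cite{Min67} as follows. Coordinates $0,1,2$ are its input registers, coordinate $4$ holds its state, and coordinates $5,\dots,m$ are its other registers. When started in state $0$ with the other registers empty, it computes the positive and negative parts of $d(n_0,n_1,n_2)$ and counts them down. It then makes a distinguished final move and halts. Give the countdown moves the rewards $+1$ and $-1$ respectively, and all other moves the reward $0$. The total reward of this computation is $d(n_0,n_1,n_2)$.

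Coordinate $3$ serves as fuel: we require every move to decrease it by $1$. We treat the two branches of a zero test as separate moves. Each move $\iota$ is then a partial injection of $\Omega$, and distinct moves have disjoint domains. The matrix $N_\iota$ of a move is a product of matrices $s_k$, $s_k^*$ and $1-s_ks_k^*$.

From any $\omega\in\Omega$ only finitely many moves can be made. Let $Y_d$ be the diagonal matrix recording the total reward collected from $\omega$, and let $Z_d$ be the one recording the number of final moves made. Write $r_\iota$ for the reward of $\iota$. Put $z_\iota=1$ for the final move and $z_\iota=0$ for the others, and let $P_d=\prod_{k=4}^m(1-s_ks_k^*)$. Then
\begin{equation}\label{eq:machine}
\begin{gathered}
Y_d=\sum_\iota N_\iota^*(Y_d+r_\iota)N_\iota,\qquad Z_d=\sum_\iota N_\iota^*(Z_d+z_\iota)N_\iota,\\
(D_d-Y_d)Z_dP_d=0.
\end{gathered}
\end{equation}
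The last identity says that a computation with enough fuel to finish collects the correct reward.

\smallskip
\emph{Step 3: the presentation.} Let $\mathcal{X}$ consist of $\alpha,s,e,\tau,\kappa$ and all the $D_d,Y_d,Z_d$. Let $\F$ be the free ring on symbols $w,w^*,w',w'^*$ for $w\in\mathcal{X}$, with the evident involution. Define unital $*$-homomorphisms $\varphi:\F\to\F$ and $\pi:\F\to\Gamma$ by
$$
\varphi(w)=w',\qquad\varphi(w')=\kappa^*w'\kappa,\qquad \pi(w)=w,\qquad\pi(w')=\varphi(w).
$$
By Step 1 we have $\pi\varphi=\varphi\pi$. We read $\gamma$, $N_\iota$ and $P_d$ as elements of $\F$ through the expressions above. Let $\cR\subseteq\F$ be the finite set of the following relations and their adjoints, where $y$ runs over the free generators of $\F$.
\begin{enumerate}
\item[(R1)] $\kappa^*\kappa=\kappa\kappa^*=1$ and $\varphi^2(y)=\kappa^*\varphi(y)\kappa$.
\item[(R2)] The relations \eqref{eq:cone} with $a=y$.
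\item[(R3)] $e=e^*=e^2=\alpha e$.
\item[(R4)] $\tau^*=\tau$, \ $\tau s=\varphi(s)\tau$, \ $\tau\varphi(s)=s\tau$, \ $\tau\alpha^2=\alpha^2$, \ $\kappa\gamma=s\kappa$, \ $\kappa\alpha^2=\alpha$.
\item[(R5)] The relations \eqref{eq:machine}, the self-adjointness of $D_d$, $Y_d$ and $Z_d$, and $D_d\varphi^3(y)=\varphi^3(y)D_d$.
\end{enumerate}
Let $J$ be the ideal generated by $\cR\cup\varphi(\cR)$, and put $C=\F/J$. This ring is finitely presented. All the relations hold in $\Gamma$, so $\pi$ descends to $C$.

By (R1), the maps $a\mapsto\varphi^2(a)$ and $a\mapsto\kappa^*\varphi(a)\kappa$ are ring homomorphisms $\F\to C$ that agree on generators. They are therefore equal, and so $\varphi^2(\cR)\subseteq J$. It follows that $\varphi(J)\subseteq J$, and $\varphi$ descends to $C$. The relations imposed for all generators $y$ pass to sums and products. Hence \eqref{eq:cone} holds for all $a\in C$, and $D_d$ commutes with $\varphi^3(C)$.

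\smallskip
\emph{Step 4: the ideal.} Define $v_\omega\in C$ by letting $v_\omega=e$ for the zero sequence and $v_{(n,\omega)}=s^n\alpha v_\omega$. This is consistent because $\alpha e=e$. The matrices $\pi(v_\omega)$ are distinct matrix units, so $\pi$ is injective on the additive span $\cL$ of the $v_\omega$. Call $a\in C$ \emph{good} if $a\cL\subseteq\cL$. Good elements form a subring, and by injectivity every good element satisfies
\begin{equation}\label{eq:good}
av_\omega=\sum_{\omega'}\pi(a)_{\omega'\omega}\,v_{\omega'}.
\end{equation}
We claim that every element of $C$ is good.

Clearly $\alpha$ and $s$ are good. Each $v_\omega$ has the form $\alpha v_{\omega'}$ or $sv_{\omega'}$, so $\alpha^*$ and $s^*$ are good as well. If $a$ is good then so is $\varphi(a)$, since $\varphi(a)s^n\alpha v_\omega=s^n\alpha av_\omega$. From (R3) we get $e\alpha=(\alpha^*\alpha e)^*=e$ and $es=(s^*\alpha e)^*=0$, so $e$ is good.

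We have $v_{(m,n,\omega)}=s^m\varphi(s)^n\alpha^2v_\omega$, so (R4) shows that $\tau$ is good. Then $\gamma$ is good, and \eqref{eq:good} gives $v_{(m,n,\omega)}=\gamma^{\langle m,n\rangle}\alpha^2v_\omega$. By (R4),
$$
\kappa v_{(m,n,\omega)}=s^{\langle m,n\rangle}\alpha v_\omega=v_{(\langle m,n\rangle,\omega)}.
$$
Thus $\kappa$ permutes the $v_\omega$, and both $\kappa$ and $\kappa^*=\kappa^{-1}$ are good.

The elements $N_\iota$, $N_\iota^*$ and $P_d$ are good, and $N_\iota v_\omega$ is either $0$ or some $v_{\omega'}$ with less fuel. Induction on the fuel, using \eqref{eq:machine}, shows that $Y_dv_\omega$ and $Z_dv_\omega$ lie in $\cL$. So $Y_d$ and $Z_d$ are good.

Now fix $\mathbf n\in\bN^3$. Choose $\omega=(k,0,0,\dots)$ with $k$ so large that the machine finishes on input $\mathbf n$ with fuel $k$, and put $v=v_{(\mathbf n,\omega)}$. By \eqref{eq:good} we have $Z_dP_dv=v$, and so \eqref{eq:machine} gives $D_dv=Y_dv=d(\mathbf n)v$. For any $\omega'\in\Omega$, the element $\varphi^3(v_{\omega'}v_\omega^*)$ is good, commutes with $D_d$, and sends $v$ to $v_{(\mathbf n,\omega')}$. Therefore $D_dv_{(\mathbf n,\omega')}=d(\mathbf n)v_{(\mathbf n,\omega')}$, and $D_d$ is good. The remaining generators are images under $\varphi$ of those already treated, which proves the claim.

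It follows that $Ce=\cL$, and taking adjoints gives $eC=\cL^*$. So the ideal $\I_C$ generated by $e$ is spanned by the elements $v_\omega v_{\omega'}^*$. The map $\pi$ sends these to the matrix units of $\Gamma$, and hence maps $\I_C$ bijectively onto the finitely supported matrices. Thus $C$ is a cone. Adding the relation $e=0$ gives a finite presentation of $C/\I_C$.
\end{proof}

\section{The range of the elementary stabilizer}\label{s:final}

In this section we combine the preceding results and prove the theorems from the introduction.

Consider any function $h:\bN^2\to t\bZ[t]$. Extend each matrix $B_{h(i,j)}$ by zeros to an $\bN\times\bN$ matrix. For $r\in\{0,2,3\}$ and $|k|\leq2$, let $d_{r,k}(i,j,l)$ be the coefficient of $x^r$ in its $(l,l-k)$ entry, taken to be $0$ if $l<k$. Suppose that $C$ is a cone containing elements $D_{r,k}$ with $\pi(D_{r,k})=D_{d_{r,k}}$. Put $\sigma_k=\varphi^2(s)^k$ for $k\geq0$ and $\sigma_k=\varphi^2(s^*)^{-k}$ for $k<0$. For $i\in\bN$ define
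$$
b_i=\sum_{r,k}x^r\otimes s^i\alpha\alpha^*(s^*)^i\,D_{r,k}\,\sigma_k\ \in S\otimes C,
$$
and let $a_i$ be the image of $\varphi(b_i)$ in $\Sigma_CS$.

The factor $s^i\alpha\alpha^*(s^*)^i$ maps to the projection onto the sequences with $n_0=i$. By Lemma \ref{l:ladder}(1), for fixed $j$ and $\omega$ the matrix $\pi(b_i)$ acts on the vectors $\delta_{(i,j,l,\omega)}$, $l\in\bN$, as $B_{h(i,j)}$ extended by zeros. It vanishes on the sequences with $n_0\neq i$. So Corollary \ref{c:exact} gives
\begin{equation}\label{eq:final}
E(a_i,\Sigma_CS)=\sum_{j\in\bN}\bZ\,h(i,j).
\end{equation}

Let $(W_i)_{i\in\bN}$ be a standard enumeration of the recursively enumerable subsets of $t\bZ[t]$.

\begin{Thm}\label{t:main}
\begin{enumerate}
\item Let $R_\infty=\Sigma_\Gamma S$. Every subgroup of $NK_1(R_\infty)=t\bZ[t]$ equals $E(a,R_\infty)$ for some $a\in R_\infty$.
\item There are a cone $C$, with $R=\Sigma_CS$ finitely presented, and a computable sequence $a_i\in R$ such that $E(a_i,R)$ is the subgroup of $NK_1(R)=t\bZ[t]$ generated by $W_i$. Moreover, $E(A,R)$ is recursively enumerable for every square matrix $A$ over $R$.
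\end{enumerate}
\end{Thm}

\begin{proof}
(1) Given a subgroup, choose $h$ so that $j\mapsto h(0,j)$ lists its elements, and apply \eqref{eq:final} with $C=\Gamma$.

(2) Choose a computable function $h$ with $\{h(i,j) \ | \ j\in\bN\}=W_i\cup\{0\}$ for all $i$. By Lemma \ref{l:ladder}, the fifteen functions $d_{r,k}$ are computable. Let $C$ be the cone which Proposition \ref{p:fp} provides for them. The rings $S\cong\bZ[X,Y]/(X^3-Y^2)$ and $C/\I_C$ are finitely presented, and hence so is their tensor product $R$. The formula for $b_i$ expresses $a_i$ in the generators of $R$ computably in $i$, and \eqref{eq:final} identifies its stabilizer.

For the last assertion, let $0\neq p\in t\bZ[t]$. Place the idempotents $\eps_0^p,\eps_1^p$ of \eqref{eq:idempotents} in a fixed $2\times2$ corner of $\Lambda\otimes\I_C$. Let $U_p$ be the image in $R[t]$ of $U(\eps_0^p)U'(\eps_1^p)$, with the notation of \eqref{eq:unit}, and put $U_0=1$. Then $U_p$ is a unit which can be computed from $p$, and $[U_p]=p$ by \eqref{eq:class}. Thus $p\in E(A,R)$ exactly when
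$$
U_p(I-tA)=E_1(I-tA)E_2
$$
for some products $E_1,E_2$ of elementary matrices over $R[t]$, where all matrices are extended by identity blocks. These products can be listed, and so can the true equalities in a finitely presented ring. Hence the set of such $p$ is recursively enumerable.
\end{proof}

\begin{Cor}\label{c:main}
Let $R$ be the finitely presented ring of Theorem \ref{t:main}.
\begin{enumerate}
\item It is undecidable whether a given $a\in R$ has $E(a,R)=0$. It is also undecidable whether the SE class of $a$ is a single SSE class.
\item For every $m\geq1$ there is $a\in R$ whose SE class consists of exactly $m$ SSE classes.
\item There are $a\in R$ and a computable sequence of matrices $A_k$ over $R$, all SE to $a$, such that $\{k \ | \ A_k \text{ is SSE to } a\}$ is not recursive.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) For $a=a_i$, the first property says that $W_i\subseteq\{0\}$. By Theorem \ref{t:BS}, the second says that $W_i$ generates $t\bZ[t]$. Both are undecidable by Rice's theorem.

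(2) Choose $a$ with $E(a,R)=m\bZ t+t^2\bZ[t]$. This subgroup has index $m$, so Theorem \ref{t:BS} gives the claim.

(3) Let $H$ be a recursively enumerable set of positive integers which is not recursive. Choose $a$ such that $E(a,R)$ is generated by $\{t^k \ | \ k\in H\}$. For each $k\geq1$, some nilpotent matrix $N_k$ satisfies $[I-tN_k]=[U_{t^k}]$. We can find one by searching for a matrix $N$, a proof that a power of $N$ vanishes, and a proof that $I-tN$ is the product of $U_{t^k}$ and elementary matrices. Put $A_k=a\oplus N_k$. By Theorem \ref{t:BS}, the matrix $A_k$ is SE to $a$, and it is SSE to $a$ exactly when $k\in H$.
\end{proof}

\begin{Rmk}
Take $m=1$ in Corollary \ref{c:main}(2). Then $a\oplus N$ is SSE to $a$ for every nilpotent matrix $N$ over $R$, although the nilpotent matrices themselves fall into infinitely many SSE classes. So a nonzero group $NK_1(R)$ does not force SE and SSE to differ in every SE class.
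\end{Rmk}

\end{document}
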